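\documentclass{amsart}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\FS}{\operatorname{FS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cyclic}[1]{\Z/#1\Z}

\begin{document}

\title{On the Determination of Sets by Their Weighted Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a finite multiset $S$ of integers. For a multiset $A=\{a_1,\dots,a_N\}$ in an abelian group, let $\FS_S(A)$ be the multiset of the sums $s_1a_1+\dots+s_Na_N$ with $s_i\in S$. Subset sums are the case $S=\{0,1\}$.

For every $S$, we determine when $\FS_S(A)$ is a translate of $\FS_S(B)$, in all abelian groups whose torsion orders avoid a sparse set depending only on $S$. These include all $p$-groups for all but finitely many primes $p$. It follows that the obstruction to reconstructing $A$ is an explicit system of equations for a Dirichlet character. For $S=\{0,1\}$ we recover theorems of Ciprietti--Glaudo and Glaudo--Kravitz.

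For general $S$ the problem is no longer about cyclotomic units, and the proof uses Diophantine approximation. Our main tool is a form of the Bugeaud--Corvaja--Zannier bound for greatest common divisors that remains nontrivial for numbers of very different heights.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a finite multiset of integers with at least two distinct elements, and let $G$ be an abelian group. The \emph{weighted sums multiset} of a finite multiset $A=\{a_1,\dots,a_N\}$ in $G$ is
\[
 \FS_S(A):=\{s_1a_1+\dots+s_Na_N:\ (s_1,\dots,s_N)\in S^N\}.
\]
It has $|S|^N$ elements. It records the law of $X_1a_1+\dots+X_Na_N$, where the $X_i$ are independent rolls of a die with faces $S$. Every finitely supported distribution on $\Z$ with rational probabilities is given by such a die. Our question is the following.
\begin{center}
\emph{Which multisets have the same weighted sums, up to translation?}
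\end{center}

The case $S=\{0,1\}$ is that of subset sums. Ciprietti and Glaudo \cite{CG} proved that the subset sums determine every multiset in $G$, up to changes of sign, exactly when each torsion order $n$ of $G$ is odd and $(\cyclic n)^*$ is generated by $-1$ and $2$. Glaudo and Kravitz \cite{GK} then described all coincidences between subset sums in groups without $2$-torsion. Both proofs rest on the fact that $1+\zeta$ is a cyclotomic unit when $\zeta\ne1$ is a root of unity of odd order, so that a rank computation is available. For a general $S$ the role of $1+z$ is played by
\[
 f(z):=\sum_{s\in S}z^s,
\]
whose values at roots of unity are usually not units. One has to find the multiplicative relations among these values, with no bound on the number of factors or on the exponents.

The question has two older relatives. One is Moser's problem of recovering $A$ from the sums of its subsets of a fixed size \cite{SS,GFS,Fomin}. The other is the study of identically distributed linear forms in independent random variables, which goes back to Marcinkiewicz and Linnik. There one usually fixes the coefficients and asks for the distribution; see \cite{KLR}, and \cite{Feldman} for recent work on abelian groups.

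There is one evident ambiguity. Call $S$ \emph{symmetric} if $-S$ is a translate of $S$, and write $A\sim B$ if $B$ is obtained from $A$ by changing the signs of some elements. If $S$ is symmetric and $A\sim B$, then $\FS_S(A)$ is a translate of $\FS_S(B)$.

\begin{definition}
The group $G$ is \emph{$S$-regular} if, whenever $\FS_S(A)$ is a translate of $\FS_S(B)$, we have $A\sim B$ (for symmetric $S$) or $A=B$ (for nonsymmetric $S$).
\end{definition}

Further ambiguities arise when $f$ has several factors of the form $z^k-\beta$ with the same $\beta$. The following normal form exhibits them.

\begin{definition}
A \emph{splitting} of $S$ is an identity
\begin{equation}\label{eq:splitting}
 f(z^m)=c\,z^e\,
 \frac{\prod_{k\in K_+}(1-z^k)}{\prod_{k\in K_-}(1-z^k)}\,
 \prod_{\beta\in\Lambda}\ \prod_{k\in K_\beta}(z^k-\beta),
\end{equation}
with $m\ge1$, $c\in\C^*$ and $e\in\Z$, in which:
\begin{itemize}
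\item $K_+,K_-$ are finite multisets of positive integers, and each $K_\beta$ is a nonempty finite multiset of nonzero integers;
\item $\Lambda$ is a finite set of nonzero algebraic numbers that are not roots of unity;
\item the ratio of any two multiplicatively dependent elements of $\Lambda$ is a root of unity.
\end{itemize}
\end{definition}

Every $S$ has a splitting (Lemma~\ref{lem:splitting}), and we fix one throughout. We write $K\cdot A$ for the multiset $\{ka: k\in K,\ a\in A\}$. We call a set $E\subseteq\{2,3,\dots\}$ \emph{sparse} if it has at most $X^{3/4+o(1)}$ elements up to $X$ and, for every $r$, only finitely many elements with at most $r$ distinct prime factors. Here is our main theorem.

\begin{theorem}[Multisets with the same weighted sums]\label{thm:main}
For every $S$ there is a sparse set $E_S$ with the following property. Let $G$ be an abelian group with no element whose order lies in $E_S$, and let $A,B$ be finite multisets in $G$. Then $\FS_S(A)$ is a translate of $\FS_S(B)$ if and only if
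\begin{enumerate}[label=\textup{(\roman*)}]
\item $|A|=|B|$, and each finite subgroup of $G$ contains as many elements of $A$ as of $B$;
\item $K_\beta\cdot A=K_\beta\cdot B$ for every $\beta\in\Lambda$;
\item $(K_+\cdot A)\cup(K_-\cdot B)\sim(K_+\cdot B)\cup(K_-\cdot A)$.
\end{enumerate}
If no two roots of $f$ are multiplicatively independent, then $E_S$ is finite.
\end{theorem}

In particular, the theorem applies whenever the torsion of $G$ involves at most $r$ primes, all larger than a constant depending on $S$ and $r$. Since $\sum_{n\in E_S,\,n>P}1/n=O(P^{-1/5})$, it also applies to $\cyclic n$ for all but a proportion $O(P^{-1/6})$ of the integers $n$ with no prime factor up to $P$.

Conditions (i)--(iii) are linear in the multiplicities, and Dirichlet characters diagonalize them. We write $\chi(K):=\sum_{k\in K}\chi(k)$.

\begin{definition}
A nonprincipal Dirichlet character $\chi$ is \emph{resonant} if $\chi(K_\beta)=0$ for all $\beta\in\Lambda$ and one of the following holds: $\chi$ is even and $\chi(K_+)=\chi(K_-)$, or $\chi$ is odd and $S$ is not symmetric. Let $O_S$ be the set of $n\ge1$ such that no character modulo $n$ is resonant.
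\end{definition}

\begin{corollary}[Characterization of $S$-regular groups]\label{cor:regular}
An abelian group with no element whose order lies in $E_S$ is $S$-regular if and only if the orders of all its torsion elements lie in $O_S$.

Moreover, the set of primes $p$ for which $\cyclic p$ is not $S$-regular is either finite or of positive lower density among the primes.
\end{corollary}

\begin{remark*}
Here are three examples.
\begin{enumerate}[label=(\alph*)]
\item If $S=\{0,1,\dots,q-1\}$, then $f=(1-z^q)/(1-z)$, and our $E_S$ is the set of primes dividing $2q$. An integer $n$ coprime to $2q$ lies in $O_S$ exactly when $-1$ and $q$ generate $(\cyclic n)^*$. For $q=2$ we obtain the criterion of \cite{CG} for odd torsion and the algebraic description of the fibers in \cite{GK}.

\item Suppose that $f$, apart from a monomial factor, is irreducible over $\Q$ and not cyclotomic. Its roots have equal heights, so two dependent roots have a root of unity as their ratio or product. Hence there is a splitting with $m=1$ and all $K_\beta\subseteq\{1,-1\}$, and some $K_\beta$ is a singleton unless $S$ is symmetric. No character is resonant, so every group covered by Theorem~\ref{thm:main} is $S$-regular. This applies to $S=\{0,1,3\}$. The exceptional set is needed even there, since $\FS_S(\{2\})=\FS_S(\{1\})-1$ in $\cyclic 7$.

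\item If $f=(z+2)(z^2+2)$, then $\Lambda=\{-2\}$, $K_{-2}=\{1,2\}$, and $E_S$ is finite. Resonance means $\chi(2)=-1$, so an odd $n$ lies in $O_S$ exactly when $2$ has odd order modulo $n$.
\end{enumerate}
\end{remark*}

The proof requires a bound for greatest common divisors. Let $a,b\ge2$ be multiplicatively independent integers and let $\eps>0$. Bugeaud, Corvaja and Zannier \cite{BCZ} proved that $\gcd(a^n-1,b^n-1)\le e^{\eps n}$ for large $n$, and Corvaja and Zannier \cite{CZ} extended this to finitely generated groups of algebraic numbers. For orders with more than one prime factor we need, in addition, the estimate
\[
 \gcd\big(a^n-1,\ (b^d-1)^{\lfloor n/d\rfloor}\big)\le e^{\eps n}
 \qquad\text{for large $n$ and all }1\le d\le n.
\]
Here is its general form, in the notation of Section~\ref{subsec:heights}.

\begin{theorem}[Greatest common divisors at different heights]\label{thm:gcd}
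Let $\Sigma$ be a finite set of places of a number field, containing the archimedean ones, and let $\eps>0$. Put $\lambda_w(x):=-\log|1-x|_w$. All but finitely many pairs $(x,y)$ of multiplicatively independent $\Sigma$-units satisfy
\begin{equation}\label{eq:gcd}
 \sum_{w\notin\Sigma}\min\Big\{\frac{\lambda_w(x)}{h(x)},\frac{\lambda_w(y)}{h(y)}\Big\}<\eps.
\end{equation}
\end{theorem}

For comparable heights this is the theorem of \cite{CZ}. The case that we have to treat is that in which $h(x)$ and $h(y)/h(x)$ both tend to infinity.

Two questions remain open here. We expect $E_S$ to be finite for every $S$, but in general we prove only that it is sparse, and our bound for its elements with $r$ prime factors is ineffective. We also do not describe the fibers in groups with an element of order in $E_S$. For $S=\{0,1\}$ these are the groups with $2$-torsion, which are excluded in \cite{GK} as well.

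\subsection{Sketch of the proof and structure of the paper}
The sufficiency of (i)--(iii) is a computation in the group ring (Section~\ref{sec:basic}). Theorem~\ref{thm:gcd} is proved in Section~\ref{sec:gcd} by Roth's method. The necessity of (i)--(iii) then takes three steps.

\smallskip
\emph{Step 1: Cyclic groups.} We study multiplicative relations among the numbers $\zeta-\beta$, with $\zeta^n=1$ and $\beta\in\Lambda$. If $n$ is minimal, the exponents can be taken proportional to Gauss sums, whose sizes are known. The primitive prime divisors of one $\beta^n-1$ must then be cancelled by those of some $\gamma^d-1$, counted about $n/d$ times, where $\gamma\in\Lambda$ is independent of $\beta$. This can happen only for a sparse set of $n$ (Section~\ref{sec:cyclic}).

\smallskip
\emph{Step 2: Finite groups.} Applying Step 1 to every character of $G$ gives (ii). What remains is cyclotomic, and yields (i) and (iii) because $L(1,\chi)\ne0$ (Section~\ref{sec:finite}). Testing the identity on all cyclic quotients is an idea from \cite{CG}.

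\smallskip
\emph{Step 3: All groups.} As $E_S$ is sparse, a finitely generated group satisfying our hypothesis has enough finite quotients that also satisfy it (Section~\ref{sec:main}).

\section{Notation and Preliminaries}

\subsection{Multisets and abelian groups}
All multisets are finite, and unions add multiplicities. The multiplicity function of $A$ is $\mu_A$. For a finitely supported $\mu:G\to\C$, a set $H\subseteq G$ and a multiset $K$ of integers, put
\[
 \mu(H):=\sum_{g\in H}\mu(g),\qquad
 (K*\mu)(g):=\sum_{k\in K}\ \sum_{g':\,kg'=g}\mu(g').
\]
Thus $K*\mu_A=\mu_{K\cdot A}$. If $G$ has no $2$-torsion, then $A\sim B$ exactly when $\mu_A-\mu_B$ is an odd function.

We write $z^g$, for $g\in G$, for the basis of the group ring $\C[G]$. The set of generators of a finite cyclic group $C$ is $C^\times$. The group of complex $n$-th roots of unity is $R_n$, and $\omega(n)$ is the number of distinct prime factors of $n$.

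\subsection{Gauss sums}
Let $\chi$ be a Dirichlet character modulo $n$ with conductor $q$. Let $\mathcal D_\chi$ be the set of divisors of $n$ of the form $qe$, with $e$ squarefree and coprime to $q$. It has at most $2^{\omega(n)}$ elements, all dividing the largest one. If $\zeta\in R_n$ has order $d$, then \cite[Theorem 9.12]{MV}
\begin{equation}\label{eq:gauss}
 \Big|\sum_{a\bmod n}\chi(a)\zeta^{-a}\Big|=
 \begin{cases}
 \sqrt q\,\varphi(n)/\varphi(d)&\text{if }d\in\mathcal D_\chi,\\
 0&\text{otherwise.}
 \end{cases}
\end{equation}

\subsection{Heights and Diophantine approximation}\label{subsec:heights}
Let $F$ be a number field. We normalize its absolute values so that the product formula holds and $h(x)=\sum_w\log\max\{1,|x|_w\}$ is the absolute logarithmic height. Let $\Sigma$ be a finite set of places containing the archimedean ones. A \emph{$\Sigma$-unit} is an $x\in F^*$ with $|x|_w=1$ for all $w\notin\Sigma$. For such an $x\neq1$ we have $\lambda_w(x)\ge0$ whenever $w\notin\Sigma$.

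The lower bounds of Baker and Yu for linear forms in logarithms (see \cite[Section 3.2]{EG}) show that, for each fixed place $w$ and all $\Sigma$-units $x\ne1$,
\begin{equation}\label{eq:baker}
 \lambda_w(x)\le C_{F,\Sigma,w}\log(2+h(x)).
\end{equation}
Since $h(1-x)=h(x)+O(1)$, the product formula then gives
\begin{equation}\label{eq:mass}
 \sum_{w\notin\Sigma}\lambda_w(x)=h(x)+O\big(\log(2+h(x))\big).
\end{equation}

\begin{theorem}[{\cite[Proposition 2]{CZ}}]\label{thm:CZ}
For every $\eps>0$, all but finitely many pairs of multiplicatively independent $\Sigma$-units satisfy
\[
 \sum_{w\notin\Sigma}\min\{\lambda_w(x),\lambda_w(y)\}\le\eps\max\{h(x),h(y)\}.
\]
\end{theorem}

We also need two classical lemmas. Let $\|P\|$ be the sum of the absolute values of the coefficients of a polynomial $P$.

\begin{lemma}[{Siegel \cite[Lemma 2.9.1]{BG}}]\label{lem:siegel}
A system of $M$ homogeneous linear equations in $N>M$ unknowns, with integer coefficients bounded by $L\ge1$, has a nonzero integer solution bounded by $(NL)^{M/(N-M)}$.
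\end{lemma}

\begin{lemma}[{Roth \cite[Lemma 6.3.7]{BG}}]\label{lem:roth}
Let $0\ne P\in\Z[X_1,\dots,X_t]$ have degree at most $d_j\ge1$ in $X_j$. Let $x\in\overline\Q^{\,t}$ and $0<\sigma\le1/2$. Assume that $d_{j+1}\le\sigma d_j$ for $j<t$, and that $\sigma d_jh(x_j)\ge\log\|P\|+4td_1$ for all $j$. Then some derivative of $P$, of order $(b_1,\dots,b_t)$ with $\sum_jb_j/d_j\le2t\sigma^{1/2^{t-1}}$, is nonzero at $x$.
\end{lemma}

\section{Definitions and basic facts}\label{sec:basic}

\begin{lemma}\label{lem:splitting}
Every $S$ has a splitting.
\end{lemma}
\begin{proof}
Each cyclotomic factor of $f$ is, up to sign, a quotient of products of binomials $1-z^k$. Divide the remaining nonzero roots of $f$ into classes under multiplicative dependence. Each class generates a group of rank one. So there is a number $\gamma$ such that every root $\alpha$ in the class is $\gamma^{k_\alpha}$ times a root of unity, with $k_\alpha\in\Z\setminus\{0\}$. Let $m$ be a positive common multiple of all the $k_\alpha$. Up to a monomial factor,
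\[
 z^m-\alpha=\prod_{\beta:\ \beta^{k_\alpha}=\alpha}\big(z^{m/k_\alpha}-\beta\big),
\]
and each of these $\beta$ is $\gamma$ times a root of unity.
\end{proof}

Let $f_0(z)$ be the fraction in \eqref{eq:splitting}. The other factors do not vanish at roots of unity, so $f_0\in\Z[z]$. Since $f(1)\ne0$, we have $|K_+|=|K_-|$ and
\[
 \kappa:=f_0(1)=\prod K_+\Big/\prod K_-.
\]
If $\Lambda=\varnothing$, then $f_0$ is nonconstant with nonnegative coefficients and $f_0(0)=1$, so $\kappa>1$.

\begin{definition}\label{def:special}
Let $F:=\Q(\Lambda)$. A prime is \emph{special} if at least one of the following holds:
\begin{itemize}
\item it divides $2m|S|$ or an element of $K_+$, $K_-$ or some $K_\beta$;
\item it divides the order of a root of unity of the form $\beta/\gamma$, with $\beta,\gamma\in\Lambda$;
\item it ramifies in $F$, or lies below a place at which some $\beta\in\Lambda$ is not a unit.
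\end{itemize}
\end{definition}

There are finitely many special primes, and $E_S$ will contain them. For the rest of this section assume that no element of $G$ has a special prime as its order. Then multiplication by $m$, or by any $k$ occurring in \eqref{eq:splitting}, is injective on $G$.

The multiset $\FS_S(A)$ corresponds to $\prod_{a\in A}f(z^a)\in\C[G]$. Put
\[
 U_A:=\prod_{a\in A}f_0(z^a),\qquad
 V_A:=\prod_{\beta\in\Lambda}\ \prod_{g\in K_\beta\cdot A}(z^g-\beta).
\]
Two multisets are translates exactly when their dilates by $m$ are. Hence, by \eqref{eq:splitting}, $\FS_S(A)$ is a translate of $\FS_S(B)$ if and only if
\begin{equation}\label{eq:ring}
 |A|=|B|\qquad\text{and}\qquad U_AV_A=z^t\,U_BV_B\ \text{ for some }t\in G.
\end{equation}

Partition $G$ into \emph{blocks}: the set $G_\infty$ of elements of infinite order, and the sets $C^\times$ for the finite cyclic subgroups $C$. Multiplication by $-1$, or by any $k$ in \eqref{eq:splitting}, maps each block into itself. With $\mu:=\mu_A-\mu_B$, the conditions of Theorem~\ref{thm:main} read as follows:
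\begin{enumerate}[label=(\roman*)]
\item $\mu$ has sum zero on each block;
\item $K_\beta*\mu=0$ for all $\beta\in\Lambda$;
\item $K_+*\mu-K_-*\mu$ is odd.
\end{enumerate}
For (i), use induction on $|C|$ and the fact that the torsion elements of $A\cup B$ generate a finite subgroup. In this form, the conditions hold for $\mu$ exactly when they hold for its restriction to each block.

\begin{proposition}\label{prop:sufficient}
Conditions \textup{(i)--(iii)} imply that $\FS_S(A)$ is a translate of $\FS_S(B)$.
\end{proposition}
\begin{proof}
By (ii) we have $V_A=V_B$, so it suffices to prove that $U_A=z^tU_B$ for some $t$. We may assume that $A$ and $B$ lie in one block other than $\{0\}$. They have the same size $N$. Since $1-z^{-g}=-z^{-g}(1-z^g)$, condition (iii) gives a sign $\delta$ and an element $t\in\langle A\cup B\rangle$ such that
\[
 (U_A-\delta z^tU_B)\prod_{g\in K_-\cdot(A\cup B)}(1-z^g)=0.
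\]
If the block is $G_\infty$, the product is not a zero divisor. So $U_A=\delta z^tU_B$, and summing the coefficients gives $\delta=1$.

If the block is $C^\times$, no nontrivial character of $C$ annihilates the product. So $U_A-\delta z^tU_B=l\sum_{g\in C}z^g$ for some $l\in\Z$. Summing the coefficients gives $(1-\delta)\kappa^N=l|C|$. Since $|C|>1$ is coprime to $2\kappa$, we get $\delta=1$ and $l=0$.
\end{proof}

\begin{remark*}
The translation is easy to find. If $\FS_S(A)=\FS_S(B)+t$, adding all elements on both sides gives $|S|t=(\sum S)(\sum A-\sum B)$. So exact equality of the weighted sums amounts to the further condition $(\sum S)(\sum A-\sum B)=0$.
\end{remark*}

\section{Greatest common divisors at different heights}\label{sec:gcd}

In this section the number field and $\Sigma$ are arbitrary. The proof follows Roth's method \cite[Chapter 6]{BG}, with a dimension count by filtrations in the manner of Faltings and W\"ustholz \cite{FW}. The source of the gain is the same as in \cite{BCZ,CZ}: vanishing to relative order $\eta$ at a point of a surface gains a multiple of $\eta$ and costs only a multiple of $\eta^2$.

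\begin{proof}[Proof of Theorem~\ref{thm:gcd}]
We may assume that $\eps\le1$. Suppose that infinitely many pairs violate \eqref{eq:gcd}. By symmetry and Northcott's theorem, there is a sequence of them with $h(x)\le h(y)\to\infty$.

Theorem~\ref{thm:CZ} rules out a subsequence on which $h(y)/h(x)$ is bounded. On a subsequence with $x$ constant, only finitely many fixed places contribute to \eqref{eq:gcd}, and \eqref{eq:baker} applied to $y$ rules this out too. Hence $h(x)\to\infty$ and $h(y)/h(x)\to\infty$.

\smallskip\noindent\textbf{Step 1: Parameters.}
Put $s:=|\Sigma|$ and $\eta:=\eps/40$, and fix an integer $r\ge8s^3/\eta^4$. Let $H$ be large in terms of $r$ and $\eta$. Choose $r$ pairs $(x_1,x_2),\dots,(x_{2r-1},x_{2r})$ from the sequence such that
\[
 h(x_1)\ge H,\qquad h(x_{j+1})\ge H\,h(x_j)\quad(1\le j<2r).
\]
Let $D$ be large in terms of all these choices, and put $d_j:=\lfloor D/h(x_j)\rfloor$. Then
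\begin{equation}\label{eq:degrees}
 \frac D2\le d_jh(x_j)\le D,\qquad
 \frac{d_{j+1}}{d_j}\le\frac2H,\qquad
 \Delta:=\sum_jd_j\le\frac{2rD}H.
\end{equation}
All polynomials below have degree at most $d_j$ in $X_j$. Over $\Q$ they form a space of dimension $N:=\prod_j(d_j+1)\le2^\Delta$.

\smallskip\noindent\textbf{Step 2: A dimension count.}
Let $\mathcal V_i$ be the $\Q$-span of the polynomials
\[
 (X_{2i-1}-1)^a(X_{2i}-1)^b\qquad\text{with }\ \frac a{d_{2i-1}}+\frac b{d_{2i}}\ge\eta.
\]
For large $D$, this inequality excludes a proportion at most $\eta^2$ of the pairs $(a,b)$. Thus $\mathcal V:=\mathcal V_1\otimes\dots\otimes\mathcal V_r$ has dimension at least $2^{-r}N$.

For $w\in\Sigma$, define the \emph{$w$-weight} of $X_{2i-1}^aX_{2i}^b$ to be
\[
 \Big(a-\frac{d_{2i-1}}2\Big)\log|x_{2i-1}|_w+\Big(b-\frac{d_{2i}}2\Big)\log|x_{2i}|_w.
\]
These weights have average zero. Let $L_{i,w}$ be their largest absolute value. Since $\sum_{w\in\Sigma}\big|\log|x_j|_w\big|=2h(x_j)$, we have $\sum_{w\in\Sigma}L_{i,w}\le2D$. The $w$-weight of a monomial in all $2r$ variables is the sum of the weights of its $r$ factors. The $w$-weight of a polynomial is the largest weight of its monomials.

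Fix $w$ and order the monomials in $X_{2i-1},X_{2i}$ by $w$-weight, breaking ties arbitrarily. Gaussian elimination gives a basis of $\mathcal V_i$ with distinct leading monomials. At most a proportion $\eta^2$ of the monomials are not leading, so the average weight of this basis is at most $\eta^2L_{i,w}/(1-\eta^2)\le2\eta^2L_{i,w}$.

Now take the product basis of $\mathcal V$. The weight of a uniformly random element of it is a sum of $r$ independent variables, each bounded by $2D$ in absolute value. By Chebyshev's inequality, this weight exceeds
\[
 T_w:=2\eta^2\sum_{i=1}^rL_{i,w}+\frac{\eta^2rD}s
\]
with probability at most $4s^2/(\eta^4r)\le1/(2s)$. So the elements of $\mathcal V$ with $w$-weight at most $T_w$ form a subspace of codimension at most $\dim\mathcal V/(2s)$. Let $\mathcal W$ be the intersection of these $s$ subspaces. Then
\begin{equation}\label{eq:count}
 \dim\mathcal W\ge2^{-r-1}N,\qquad \sum_{w\in\Sigma}T_w\le5\eta^2rD.
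\end{equation}

\smallskip\noindent\textbf{Step 3: The auxiliary polynomial.}
The space $\mathcal W$ is defined by the vanishing of some coefficients and of some Taylor coefficients at $(1,\dots,1)$. These are linear equations with integer coefficients bounded by $2^\Delta$. Apply Lemma~\ref{lem:siegel} to a maximal independent set of them. By \eqref{eq:degrees} and \eqref{eq:count}, we get a nonzero $P\in\mathcal W$ with integer coefficients and $\log\|P\|=O_r(D/H)$.

Choose $0<\sigma\le1/2$ with $4r\sigma^{1/2^{2r-1}}\le\eta/2$. For large $H$, Lemma~\ref{lem:roth} applies with $t=2r$. It gives $b_1,\dots,b_{2r}$ with $\sum_jb_j/d_j\le\eta/2$ such that
\[
 Q:=\Big(\prod_{j=1}^{2r}\frac{X_j^{b_j}}{b_j!}\frac{\partial^{b_j}}{\partial X_j^{b_j}}\Big)P
\]
does not vanish at $\mathbf x:=(x_1,\dots,x_{2r})$. The polynomial $Q$ has integer coefficients and $\log\|Q\|=O_r(D/H)$. Every monomial of $Q$ occurs in $P$. Moreover, every term $\prod_j(X_j-1)^{a_j}$ in the Taylor expansion of $Q$ at $(1,\dots,1)$ satisfies
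\begin{equation}\label{eq:index}
 \frac{a_{2i-1}}{d_{2i-1}}+\frac{a_{2i}}{d_{2i}}\ge\frac\eta2\qquad(1\le i\le r).
\end{equation}

\smallskip\noindent\textbf{Step 4: The product formula.}
For $w\in\Sigma$, each monomial $M$ of $Q$ satisfies $\log|M(\mathbf x)|_w\le T_w+\frac12\sum_jd_j\log|x_j|_w$. The last term sums to zero over $\Sigma$, because the $x_j$ are $\Sigma$-units. Therefore
\[
 \sum_{w\in\Sigma}\log|Q(\mathbf x)|_w\le5\eta^2rD+\log\|Q\|.
\]
For $w\notin\Sigma$ we use the Taylor expansion, whose coefficients are integers. By \eqref{eq:degrees} and \eqref{eq:index},
\[
 \log|Q(\mathbf x)|_w\le-\frac{\eta D}4\sum_{i=1}^r
 \min\Big\{\frac{\lambda_w(x_{2i-1})}{h(x_{2i-1})},\frac{\lambda_w(x_{2i})}{h(x_{2i})}\Big\}.
\]
Each pair violates \eqref{eq:gcd}, so the sum over $w\notin\Sigma$ is at most $-\eta\eps rD/4=-10\eta^2rD$. The product formula now gives $5\eta^2rD\le\log\|Q\|=O_r(D/H)$, which is false for large $H$.
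\end{proof}

\section{Multiplicative relations in cyclic groups}\label{sec:cyclic}

We return to $F=\Q(\Lambda)$. Let $\Sigma$ consist of the archimedean places and the places above the special primes.

\begin{definition}\label{def:bad}
Let $n\ge1$ have no special prime factor. A \emph{relation of level $n$} is a family of functions $\theta_\beta:R_n\to\C$, indexed by $\beta\in\Lambda$ and each with sum zero, such that
\begin{equation}\label{eq:relation}
 \sum_{\beta\in\Lambda}\ \sum_{\zeta\in R_n}\theta_\beta(\zeta)\log|\zeta^a-\beta|_w=0
\end{equation}
for all $a\in\Z$, all $w\notin\Sigma$ and all extensions of $|\cdot|_w$ to $\overline\Q$. We call $n$ \emph{bad} if there is a nonzero relation of level $n$, and \emph{minimally bad} if in addition no proper divisor of $n$ is bad.

The set $E_S$ consists of the special primes and the minimally bad integers.
\end{definition}

The integer $1$ is not bad. An integer with no divisor in $E_S$ has no special prime factor and is not bad. The aim of this section is to prove that $E_S$ is sparse.

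For $\beta\in\Lambda$, let $W(\beta,n)$ be the set of places $w\notin\Sigma$ such that $\beta$ has order exactly $n$ in the residue field of $w$. The residue characteristic of such a place does not divide $n$. The next estimate is the standard one behind theorems on primitive divisors (compare \cite{Schinzel}).

\begin{lemma}\label{lem:primitive}
For every $\beta\in\Lambda$ and all large $n$,
\[
 \sum_{w\in W(\beta,n)}\lambda_w(\beta^n)\ge\frac12\varphi(n)h(\beta).
\]
\end{lemma}
\begin{proof}
Let $\Phi_n$ be the $n$-th cyclotomic polynomial. M\"obius inversion of \eqref{eq:mass} gives
\[
 -\sum_{w\notin\Sigma}\log|\Phi_n(\beta)|_w=\varphi(n)h(\beta)+O(2^{\omega(n)}\log n).
\]
A place $w\in W(\beta,n)$ contributes $\lambda_w(\beta^n)$ to the left side. Any other contributing place lies above a prime $p\mid n$ and satisfies $\beta^{n/p}\equiv1\pmod w$. As $p$ is odd and unramified, we have there
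\[
 |\Phi_n(\beta)|_w\ge\Big|\frac{\beta^n-1}{\beta^{n/p}-1}\Big|_w=|p|_w.
\]
So these other places contribute at most $\log n$ in total.
\end{proof}

\begin{lemma}\label{lem:overlap}
There is a constant $c_0>0$ such that, for every sufficiently large minimally bad $n$, there are multiplicatively independent $\beta,\gamma\in\Lambda$ and a divisor $d$ of $n$ with
\begin{equation}\label{eq:overlap}
 \sum_{w\in W(\beta,n)\cap W(\gamma,d)}
 \min\Big\{\frac{\lambda_w(\beta^n)}n,\frac{\lambda_w(\gamma^d)}d\Big\}
 \ge c_0\,4^{-\omega(n)}.
\end{equation}
\end{lemma}
\begin{proof}
We first choose a convenient relation. For a relation $\theta$ of level $n$, put $\hat\theta_\beta(a):=\sum_\zeta\theta_\beta(\zeta)\zeta^a$. If $p\mid n$ is prime, the pushforward of $\theta$ under $\zeta\mapsto\zeta^p$ is a relation of level $n/p$, so it vanishes. Hence $\hat\theta_\beta(a)=0$ whenever $\gcd(a,n)>1$.

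The group $(\cyclic n)^*$ acts on the nonzero vector space of relations by $\theta(\zeta)\mapsto\theta(\zeta^b)$. Take $\theta$ to be a common eigenvector. Then there are a Dirichlet character $\chi$ modulo $n$ and constants $c_\beta$, not all zero, such that $\hat\theta_\beta=nc_\beta\chi$. Equivalently,
\begin{equation}\label{eq:eigen}
 \theta_\beta(\zeta)=c_\beta\sum_{a\bmod n}\chi(a)\zeta^{-a}.
\end{equation}
By \eqref{eq:gauss}, $\theta$ is supported on $R_{n'}$, where $n'=\max\mathcal D_\chi$. So $n'$ is bad, and minimality gives $n=n'\in\mathcal D_\chi$.

Choose $\beta$ with $|c_\beta|$ maximal. Fix $w\in W(\beta,n)$ and extend it to $\overline\Q$. The elements of $R_n$ are distinct modulo $w$, so each $\gamma\in\Lambda$ is congruent to at most one $\zeta\in R_n$. If it is, and $\zeta$ has order $d$, then
\[
 w\in W(\gamma,d)\qquad\text{and}\qquad-\log|\zeta-\gamma|_w=\lambda_w(\gamma^d).
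\]
For $\gamma=\beta$ this happens with $d=n$. It cannot happen for a $\gamma\ne\beta$ that is multiplicatively dependent on $\beta$. Indeed, $\gamma/\beta$ would be a nontrivial root of unity, of order coprime to $n$ and to the residue characteristic, and congruent to an element of $R_n$.

Now take $a=1$ in \eqref{eq:relation}. The term belonging to $\beta$ is nonzero, and there are fewer than $|\Lambda|$ other nonzero terms. By \eqref{eq:gauss}, \eqref{eq:eigen} and the choice of $\beta$, there are $\gamma$ independent of $\beta$ and $d\in\mathcal D_\chi$ such that $w\in W(\gamma,d)$ and
\[
 \frac{\lambda_w(\beta^n)}{\varphi(n)}\le|\Lambda|\,\frac{\lambda_w(\gamma^d)}{\varphi(d)}.
\]
Since $\varphi(n)/n\le\varphi(d)/d$, it follows that
\[
 \min\Big\{\frac{\lambda_w(\beta^n)}n,\frac{\lambda_w(\gamma^d)}d\Big\}\ge\frac{\lambda_w(\beta^n)}{|\Lambda|\,n}.
\]
The pair $(\gamma,d)$ depends on $w$, but takes at most $|\Lambda|2^{\omega(n)}$ values. Sum over $w\in W(\beta,n)$. Lemma~\ref{lem:primitive} and the bound $\varphi(n)/n\ge2^{-\omega(n)}$ give \eqref{eq:overlap} for one of these values.
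\end{proof}

\begin{proposition}\label{prop:sparse}
The set $E_S$ is sparse. It is finite if no two roots of $f$ are multiplicatively independent.
\end{proposition}
\begin{proof}
Each element of $\Lambda$ is multiplicatively dependent on a root of $f$ that is not a root of unity. So the second assertion follows at once from Lemma~\ref{lem:overlap}.

Suppose that infinitely many minimally bad $n$ have $\omega(n)\le r$. We have $h(\beta^n)=nh(\beta)$ and $h(\gamma^d)=dh(\gamma)$. So \eqref{eq:overlap} gives infinitely many independent pairs $(\beta^n,\gamma^d)$ that violate \eqref{eq:gcd} for some fixed $\eps>0$. This contradicts Theorem~\ref{thm:gcd}.

It remains to count the large minimally bad $n\le X$. Attach to each a triple $(\beta,\gamma,d)$ as in Lemma~\ref{lem:overlap}. We may fix $\beta$ and $\gamma$. The sets $W_n:=W(\beta,n)\cap W(\gamma,d)$ are then pairwise disjoint, and \eqref{eq:overlap} implies
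\begin{equation}\label{eq:share}
 \sum_{w\in W_n}\min\{\lambda_w(\beta^n),\lambda_w(\gamma^d)\}\ge d\,X^{-o(1)}.
\end{equation}
By \eqref{eq:mass} we have $\sum_{w\notin\Sigma}\lambda_w(\gamma^d)=O(d)$, so each $d$ is attached to at most $X^{o(1)}$ integers $n$. Hence at most $X^{3/4+o(1)}$ of the $n$ have $d\le X^{3/4}$.

For the others we use the box principle. Let $w\in W_n$ correspond to the prime ideal $\mathfrak p$, and let $\mathfrak p^e$ be the largest power dividing both $\beta^n-1$ and $\gamma^d-1$. As $\mathfrak p\nmid n$, there are at most $n$ solutions of $y^n\equiv1\pmod{\mathfrak p^e}$. So $\beta^i\gamma^j\equiv1\pmod{\mathfrak p^e}$ for some $(i,j)\ne(0,0)$ with $|i|,|j|\le\sqrt X$. The left sides of \eqref{eq:share}, summed over all $n$, are therefore at most
\[
 \sum_{\substack{|i|,|j|\le\sqrt X\\(i,j)\ne(0,0)}}\ \sum_{w\notin\Sigma}\lambda_w(\beta^i\gamma^j)=O(X^{3/2}),
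\]
by \eqref{eq:mass} and the independence of $\beta$ and $\gamma$. Hence at most $X^{3/4+o(1)}$ of the $n$ have $d>X^{3/4}$.
\end{proof}

\section{Finite abelian groups}\label{sec:finite}

For a root of unity $\zeta\ne1$ put $\ell(\zeta):=\log|1-\zeta|$, and put $\ell(1):=0$. The next statement is a version of Franz's independence lemma \cite{Franz} (see also \cite{Bass}), with the classical proof through $L(1,\chi)\ne0$. It takes the place of the rank computations in \cite{CG,GK}.

\begin{lemma}\label{lem:franz}
Let $G$ be a finite abelian group, and let $\nu:G\to\Z$ have sum zero on each block. If $\sum_g\nu(g)\ell(\psi(g))=0$ for every character $\psi$ of $G$, then $\nu$ is odd.
\end{lemma}
\begin{proof}
The function $\nu(g)+\nu(-g)$ satisfies the same hypotheses. So we may assume that $\nu$ is even, and we must show that it vanishes. For $0<\rho<1$, evenness gives
\[
 -\sum_g\nu(g)\log|1-\rho\psi(g)|=\sum_g\sum_{l\ge1}\nu(g)\frac{\rho^l}l\,\psi(lg).
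\]
The left side tends to $0$ as $\rho\to1$, by hypothesis and because $\nu(\ker\psi)=0$. By Fourier inversion on $G$, for every $g'\in G$,
\begin{equation}\label{eq:abel}
 \sum_{(l,g):\ lg=g'}\nu(g)\frac{\rho^l}l\longrightarrow0.
\end{equation}

Suppose that $\nu\ne0$, and let $g_0$ have the largest order $d$ in its support. Take $g'=bg_0$ with $b\in(\cyclic d)^*$. Any $g$ contributing to \eqref{eq:abel} generates a group containing $g_0$. By maximality $g=ag_0$ with $a\in(\cyclic d)^*$, and then $la\equiv b\pmod d$. Multiply \eqref{eq:abel} by $\chi(b)$, where $\chi$ is a Dirichlet character modulo $d$, and sum over $b$. We get
\[
 \Big(\sum_a\chi(a)\nu(ag_0)\Big)\Big(\sum_{l\ge1}\chi(l)\frac{\rho^l}l\Big)\longrightarrow0.
\]
The second factor tends to $L(1,\chi)\ne0$, or to infinity if $\chi$ is principal. So the first factor vanishes for every $\chi$. This forces $\nu(g_0)=0$, a contradiction.
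\end{proof}

\begin{proposition}\label{prop:finite}
Let $G$ be a finite abelian group whose exponent $n$ has no divisor in $E_S$. If $\FS_S(A)$ is a translate of $\FS_S(B)$, then \textup{(i)--(iii)} hold.
\end{proposition}
\begin{proof}
Put $\mu:=\mu_A-\mu_B$, so that $\mu(G)=0$. Applying a character $\psi$ to \eqref{eq:ring} gives
\begin{equation}\label{eq:character}
 \prod_gf_0(\psi(g))^{\mu(g)}\prod_{\beta\in\Lambda}\prod_g(\psi(g)-\beta)^{(K_\beta*\mu)(g)}=\psi(t).
\end{equation}
Here $f_0(\zeta)$ is a unit outside $\Sigma$ for every $\zeta\in R_n$. Indeed, $f_0(1)=\kappa$, and for $\zeta\ne1$ it is a quotient of products of the units $(1-\zeta^k)/(1-\zeta)$.

\smallskip\noindent\emph{Proof of \textup{(ii)}.}
Equation \eqref{eq:character}, for all the powers $\psi^a$, says that the pushforwards of the functions $K_\beta*\mu$ under $\psi$ form a relation of level $n$. Since $n$ is not bad, they vanish. In particular $\sum_g(K_\beta*\mu)(g)\psi(g)=0$ for every $\psi$, so $K_\beta*\mu=0$.

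\smallskip\noindent\emph{Proof of \textup{(i)}.}
Put $\nu:=K_+*\mu-K_-*\mu$. It has sum zero on each block, because $|K_+|=|K_-|$. In view of (ii), taking complex absolute values in \eqref{eq:character} gives
\begin{equation}\label{eq:log}
 \sum_g\nu(g)\ell(\psi(g))+\mu(\ker\psi)\log\kappa=0.
\end{equation}
If $\Lambda\ne\varnothing$, summing $K_\beta*\mu=0$ over a block gives (i).

If $\Lambda=\varnothing$, then $\kappa>1$. Average \eqref{eq:log} over the characters $\psi^a$ with $a\in(\cyclic n)^*$. The average of $\ell(\psi(g)^a)$ is constant on each block, so the first sum disappears. Thus $\mu(\ker\psi)=0$ for every $\psi$.

Let $\bar\mu$ be the function obtained by averaging $\mu$ over each block. Then $\sum_g\bar\mu(g)\psi(g)=\sum_g\mu(g)\phi(\psi(g))$, where $\phi(\zeta)$ is the average of $\zeta^a$ over $a\in(\cyclic n)^*$. The function $\phi$ depends only on the order of $\zeta$, so it is a linear combination of the indicator functions of the subgroups $R_d$. Hence the last sum is a linear combination of the numbers $\mu(\ker\psi^d)$, and it vanishes. So $\bar\mu=0$, which is (i).

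\smallskip\noindent\emph{Proof of \textup{(iii)}.}
By (i), the second term of \eqref{eq:log} is zero. Lemma~\ref{lem:franz} shows that $\nu$ is odd.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertions about $E_S$ are Proposition~\ref{prop:sparse}, and the sufficiency of (i)--(iii) is Proposition~\ref{prop:sufficient}.

Suppose that $\FS_S(A)$ is a translate of $\FS_S(B)$. We may replace $G$ by $\langle A\cup B\rangle$. Then $G=T\oplus\Z^r$, with $T$ finite of exponent $n$, and no divisor of $n$ lies in $E_S$. For a large prime $p$ consider the projection
\[
 \pi:G\to T\oplus(\cyclic p)^r.
\]
A divisor of $np$ that does not divide $n$ is at least $p$ and has at most $\omega(n)+1$ distinct prime factors. Since $E_S$ is sparse, no such divisor lies in $E_S$ when $p$ is large. By Proposition~\ref{prop:finite}, $\pi(A)$ and $\pi(B)$ satisfy (i)--(iii).

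Let $Y$ be the finite set consisting of $T$ and the elements $\pm kg$, where $g\in A\cup B$ and $k$ equals $1$ or occurs in \eqref{eq:splitting}. For large $p$ the map $\pi$ is injective on $Y$. All finite subgroups of $G$, and all multisets in (i)--(iii) together with their negatives, lie in $Y$. So $A$ and $B$ satisfy (i)--(iii) as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
Let $\mathcal N$ be the space of finitely supported $\mu:G\to\C$ that satisfy (i)--(iii) in the form given in Section~\ref{sec:basic}. It is spanned by its integer-valued elements, each of which has the form $\mu_A-\mu_B$. By Theorem~\ref{thm:main}, $G$ is $S$-regular if and only if $\mathcal N$ contains only odd functions (for symmetric $S$) or $\mathcal N=0$ (for nonsymmetric $S$). The space $\mathcal N$ decomposes according to blocks and parity.

\smallskip\noindent\textbf{Step 1: Torsion blocks.}
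Identify a block $C^\times$ with $(\cyclic n)^*$. The corresponding part of $\mathcal N$ is invariant under this group, so it is spanned by the characters it contains. We have $K*\bar\chi=\chi(K)\bar\chi$. Hence $\bar\chi\in\mathcal N$ exactly when $\chi$ is nonprincipal, all $\chi(K_\beta)$ vanish, and either $\chi$ is odd or $\chi(K_+)=\chi(K_-)$. So this block obstructs regularity if and only if $n\notin O_S$.

\smallskip\noindent\textbf{Step 2: The block $G_\infty$.}
We show that this block gives no obstruction. Let $0\ne\mu\in\mathcal N$ be supported on $G_\infty$. Assume that $\mu$ is even, or that $\mu$ is odd and $S$ is not symmetric. Since $\{-k\}*\mu=\pm\{k\}*\mu$, we can find an equation
\begin{equation}\label{eq:free}
 \sum_{k\ge1}c_k\,\{k\}*\mu=0
\end{equation}
with the $c_k$ not all zero, as follows.
\begin{itemize}
\item If $\mu$ is even and $\Lambda\ne\varnothing$, use (ii) for any $\beta$.
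\item If $\mu$ is even and $\Lambda=\varnothing$, use (iii), noting that $K_+\ne K_-$ and that an even odd function is zero.
\item If $\mu$ is odd, use (ii) for a $\beta$ with $K_\beta\ne-K_\beta$. There is one, since otherwise \eqref{eq:splitting} would make $f(z^{-1})/f(z)$ a monomial, and $S$ would be symmetric.
\end{itemize}
Take a nonzero homomorphism $v$ from the group generated by the support of $\mu$ to $\Z$. Let $g$ maximize $v$ on the support; then $v(g)>0$. Let $k$ be maximal with $c_k\ne0$. If $k'g'=kg$ and $c_{k'}\mu(g')\ne0$, then applying $v$ gives $k'=k$, and hence $g'=g$. So the left side of \eqref{eq:free} equals $c_k\mu(g)\ne0$ at $kg$, a contradiction. This proves the first assertion.

\smallskip\noindent\textbf{Step 3: Prime moduli.}
Suppose that $\cyclic p$ fails to be $S$-regular for infinitely many primes $p$. One of them lies outside $E_S$, so there is a resonant character $\chi$ modulo $p$, of some order $r>1$. This character is the $r$-th power residue symbol at a prime $\mathfrak p$ of $\Q(R_r)$ above $p$.

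Let $L$ be the abelian extension of $\Q(R_r)$ generated by the $r$-th roots of $-1$ and of all the $k$ in \eqref{eq:splitting}. It is unramified at $\mathfrak p$. By Chebotarev's theorem, a positive proportion of the rational primes $p'$ lie below a prime $\mathfrak p'$ of degree one with the same Artin symbol in $L/\Q(R_r)$ as $\mathfrak p$. The $r$-th power residue symbol at $\mathfrak p'$ is a character modulo $p'$ of order $r$. It agrees with $\chi$ at $-1$ and at all the $k$, so it is resonant. By the first assertion, $\cyclic{p'}$ is not $S$-regular whenever $p'\notin E_S$.
\end{proof}

\end{document}
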